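\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[$R$-equivalence and $\A^1$-connectedness]{$R$-equivalence and $\A^1$-connectedness via split solvable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balwe and Sawant that $R$-equivalence and $\A^1$-equivalence coincide on a semisimple, simply connected group in characteristic $0$, and that the singular construction on such a group is not $\A^1$-local if the group is nontrivial and anisotropic. Both implications come from lifting rational curves along the quotient by a maximal split solvable subgroup. The proof needs neither Whitehead groups nor affine representability.
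\end{abstract}

\maketitle

\section{Introduction}

The rational points of an algebraic group carry two natural equivalence relations. Manin's \emph{$R$-equivalence} joins points by rational curves, which may have poles. \emph{$\A^1$-equivalence} identifies points with the same image in the Morel--Voevodsky sheaf $\pi_0^{\A^1}$. The purpose of this note is to give an elementary proof of the following comparison between them.

\begin{mainthm}[Balwe--Sawant \cite{BS}]
Let $k$ be a field of characteristic $0$, and let $G$ be a semisimple, simply connected $k$-group which is absolutely almost simple and anisotropic. For every field extension $F/k$, the canonical map $G(F)\to\pi_0^{\A^1}(G)(F)$ descends to an isomorphism
\[
G(F)/R\xrightarrow{\ \simeq\ }\pi_0^{\A^1}(G)(F).
\]
Furthermore, the singular construction $Sing_*(G)$ is not $\A^1$-local.
\end{mainthm}

The comparison was extended to groups that need not be almost simple in \cite{BS2}. Balwe, Hogadi and Sawant \cite[Theorem 3.2]{BHS2} gave a variant of the proof that works over any field; see also the recent account in \cite[\S 2]{Sawant}. The proofs in \cite{BS} and \cite{BHS2} depend on the following results.

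\begin{enumerate}
\item The group $G_F$ may be isotropic, and this case is treated separately. It uses Gille's identification of $G(F)/R$ with the Whitehead group \cite[Th\'eor\`eme 7.2]{Gille}. It also uses the $\A^1$-locality of $Sing_*(G_F)$, which rests on homotopy invariance of torsors over smooth affine schemes (see \cite{AHW}).
\item In the anisotropic case, the poles of a rational curve are removed using further results on Whitehead groups, either \cite[Th\'eor\`eme 5.8]{Gille} or \cite[Lemme 4.5]{Gille}.
\item The resulting data are glued by a lemma on ghost homotopies, which \cite{BS} derives from theorems of \cite{Choudhury} and \cite{BHS1}.
\item The reverse implication for anisotropic groups uses a compactification due to Borel and Tits \cite[8.2]{BT}, and a theorem of Asok and Morel on proper schemes \cite[Theorem 2.4.3]{AM}.
\end{enumerate}

We dispense with (1)--(3), and we include short proofs of what we need from (4). The point is to compactify $G/B$ instead of $G$, where $B$ is a split solvable subgroup of maximal dimension. Whether or not $G$ is isotropic, $G/B$ has a compactification $X$ with no rational point on the boundary. Hence every rational curve in $X$ lifts to $G$ near any finite set of rational points. Lifting near $0$ and $1$ shows that $\A^1$-equivalent points are $R$-equivalent. Lifting near a pole, over its residue field, shows that the pole can be removed by a factor with values in $B$. Such a factor is null-homotopic when $G$ is simply connected, and this gives the converse. Apart from formal properties of $\A^1$-localization, we quote only textbook facts about algebraic groups, $\mathfrak{sl}_2$-triples and blow-ups of surfaces.

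Three ideas are retained from \cite{BS}: applying the Asok--Morel theorem to a compactification, gluing over a Nisnevich cover built from the residue fields of the poles, and the way in which the statement on $Sing_*(G)$ is deduced. Our factorization at a pole is a form of the Iwasawa decomposition, and it plays the role that \cite[Lemme 4.5]{Gille} plays in \cite{BHS2}. We do not treat the extension to positive characteristic obtained there.

Section \ref{section-prelim} contains the homotopy theory we use. Section \ref{section-groups} proves two lemmas on split solvable subgroups, and Section \ref{section-proof} deduces the Main Theorem. All fields have characteristic $0$.

\section{Preliminaries on \texorpdfstring{$\A^1$}{A1}-connectedness}
\label{section-prelim}

We regard a $k$-variety $X$, possibly singular, as a Nisnevich sheaf on the category $Sm/k$ of smooth $k$-schemes of finite type. Let $L_{\A^1}X$ be its fibrant $\A^1$-local replacement \cite{MV}, and put
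\[
[U,X]:=\pi_0\big((L_{\A^1}X)(U)\big)\qquad (U\in Sm/k).
\]
The sheaf associated with $[-,X]$ is $\pi_0^{\A^1}(X)$. Nisnevich sheafification does not change sections over $\Spec k$, so $\pi_0^{\A^1}(X)(k)=[\Spec k,X]$. Two points of $X(k)$ are \emph{$\A^1$-equivalent} if their classes in this set agree. Two morphisms $U\to X$ are \emph{$\A^1$-homotopic} if they are the restrictions at $0$ and $1$ of a morphism $U\times\A^1\to X$.

We use the following formal properties.

\begin{itemize}
\item[(F1)] The map $X(k)\to[\Spec k,X]$ is surjective \cite[\S 2, Corollary 3.22]{MV}. If $X$ is a group, it is a homomorphism, since $L_{\A^1}$ preserves finite products up to homotopy.
\item[(F2)] The restrictions $[U\times\A^1,X]\to[U,X]$ at $0$ and at $1$ coincide. In particular, $\A^1$-homotopic morphisms have the same class.
\item[(F3)] Let $\{V,W\}$ be an \emph{elementary Nisnevich cover} of $U$: that is, $V\subset U$ is open, and $W\to U$ is \'etale and is an isomorphism over the reduced complement of $V$. Then classes in $[V,X]$ and $[W,X]$ which agree in $[V\times_UW,X]$ are the restrictions of a class in $[U,X]$. Indeed, a fibrant simplicial sheaf takes such a square to a homotopy cartesian square \cite[\S 3.1]{MV}.
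\item[(F4)] An $\A^1$-invariant sheaf of sets $\sQ$ is $\A^1$-local. Hence any morphism $X\to\sQ$ identifies $\A^1$-equivalent points.
\item[(F5)] For a field extension $F/k$ we have $\pi_0^{\A^1}(X)(F)=\pi_0^{\A^1}(X_F)(F)$, where the left side is the usual colimit over smooth $k$-subalgebras of $F$. This is the compatibility of $\A^1$-localization with essentially smooth base change \cite[Appendix A]{Hoyois}.
\end{itemize}

\begin{defn}
For a field extension $E/k$, \emph{$R$-equivalence} on $X(E)$ is the equivalence relation generated by $f(0)\sim f(1)$, where $f:\P^1_E\dashrightarrow X_E$ is a rational map defined at $0$ and $1$. The quotient is denoted by $X(E)/R$.
\end{defn}

On a group a single curve suffices: if $f$ joins $x$ to $y$ and $f'$ joins $y$ to $z$, then $fy^{-1}f'$ joins $x$ to $z$.

The next two statements are known. The first is the specialization of $R$-equivalence, due to Madore and Koll\'ar (see \cite{Kollar}). The second is a case of \cite[Theorem 2.4.3]{AM}; another proof by specialization is in \cite[\S 3]{BHS1}. We prove both for completeness.

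\begin{lem}
\label{lemma-specialization}
Let $X$ be a projective $k$-variety and $E/k$ a field extension. If $a,b\in X(E[[t]])$ are $R$-equivalent over $E((t))$, then their reductions modulo $t$ are $R$-equivalent over $E$.
\end{lem}

\begin{proof}
Put $\sO=E[[t]]$ and $K=E((t))$. Since $X(\sO)=X(K)$, we may assume that $a=h(0)$ and $b=h(1)$ for a morphism $h:\P^1_K\to X$. By elimination of indeterminacy on a regular fibred surface \cite[Theorem 9.2.7]{Liu}, $h$ extends to a morphism $Z\to X$, where $Z$ is obtained from $\P^1_{\sO}$ by finitely many blow-ups of closed points.

All $E$-points of the closed fibre of $Z$ are $R$-equivalent in that fibre. Indeed, this holds for $\P^1_{\sO}$. It persists under each blow-up, because morphisms from $\P^1_E$ lift to the blow-up and the fibre over an $E$-point is $\Spec E$ or $\P^1_E$. By properness, the sections $0$ and $1$ of $\P^1_{\sO}$ lift to $Z$. Their closed points map to the reductions of $a$ and $b$.
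\end{proof}

\begin{prop}[Asok--Morel]
\label{prop-projective}
On a projective $k$-variety $X$, $\A^1$-equivalent $k$-points are $R$-equivalent.
\end{prop}

\begin{proof}
For $U\in Sm/k$, put $\sP(U)=\prod_{x\in U}X(k(x))/R$. An element $c\in\sP(U)$ amounts to a class $c(u)\in X(E)/R$ for every field-valued point $u\in U(E)$, compatible with extension of $E$. Field-valued points lift along Nisnevich covers, and two lifts give a point of the fibre product. Hence $\sP$ is a sheaf. Let $\sQ$ be the image sheaf of the obvious morphism $X\to\sP$. Since $\sQ(k)=X(k)/R$, it suffices by (F4) to prove that $\sQ$ is $\A^1$-invariant.

Let $c\in\sQ(U\times\A^1)$ and $u\in U(E)$. We show that $c(u,\tau)$ is independent of $\tau\in E$; this says that $c$ is the pullback of its restriction to $U\times\{0\}$. Choose a Nisnevich cover $W\to U\times\A^1$ on which $c$ is induced by a morphism $f:W\to X$. Represent $c(u,t)\in X(E(t))/R$ by a point of $X(E(t))$, that is, by a morphism $g:\P^1_E\to X$.

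Fix $\tau\in E$. The point $(u,\tau)$ lifts to $W(E)$, so by Hensel's lemma $(u,t)$ lifts to a point $w\in W(E[[t-\tau]])$. The points $f(w)$ and $g$ of $X(E[[t-\tau]])$ both represent $c(u,t)$ over $E((t-\tau))$. By Lemma \ref{lemma-specialization}, $c(u,\tau)$ is the class of $g(\tau)$. This class does not depend on $\tau$.
\end{proof}

\section{Algebraic groups and split solvable subgroups}
\label{section-groups}

A linear algebraic $k$-group is \emph{split solvable} if it is a successive extension of copies of $\G_a$ and $\G_m$. Torsors under such a group over a semilocal ring are trivial, as this holds for $\G_a$ and $\G_m$. We also use two standard facts \cite[10.6 and \S 15]{Borel}. A connected $k$-subgroup of $GL_n$ is split solvable if and only if it fixes a complete flag in $k^n$. A split solvable group has the form $N\rtimes\G_m^r$, with $N$ unipotent and isomorphic as a variety to an affine space.

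Part (a) of the next lemma is due to Borel and Tits \cite[8.2]{BT}, and we recall the classical argument.

\begin{lem}
\label{lemma-lifting}
Let $G$ be a connected linear algebraic $k$-group. Let $B\subset G$ be a split solvable subgroup of maximal dimension, and let $\pi:G\to G/B$ be the quotient map.
\begin{itemize}
\item[(a)] $G/B$ is open in a projective $k$-variety $X$ with $X(k)=(G/B)(k)$.
\item[(b)] Let $f:\P^1_k\to X$ be a morphism and $\Sigma\subset\A^1(k)$ a nonempty finite set. Then $f=\pi\circ a$ for a rational map $a:\P^1_k\dashrightarrow G$ defined at every point of $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Chevalley's theorem \cite[5.1]{Borel}, $B$ is the stabilizer of a line $\ell$ in a faithful representation $M$ of $G$ over $k$. Since $B$ fixes a complete flag in $M/\ell$, it is also the stabilizer of a complete flag in $M$ beginning with $\ell$. Identify $G/B$ with the orbit of this flag, and let $X$ be its closure in the flag variety of $M$. The orbit is open in $X$, and its complement is $G$-stable and of smaller dimension.

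Let $x\in X(k)$. The identity component of its stabilizer fixes a complete flag over $k$, so it is split solvable and has dimension at most $\dim B$. The orbit of $x$ therefore has dimension at least $\dim G/B$, which forces $x\in G/B$.

(b) Let $\sO$ be the semilocal ring of $\A^1_k$ at $\Sigma$. By (a), $f$ maps $\Sigma$ into the open subset $G/B$, and so it maps $\Spec\sO$ into $G/B$. The pullback of the $B$-torsor $\pi$ to $\Spec\sO$ is trivial, and a section gives $a$.
\end{proof}

Simple connectedness enters only through the next lemma. It is a form of the classical fact that split tori in a simply connected group are generated by unipotent elements of the group. We prove it directly, using the standard graded version of the Jacobson--Morozov theorem.

\begin{lem}
\label{lemma-null}
Let $G$ be a semisimple, simply connected $k$-group and $B\subset G$ a split solvable subgroup. Then the inclusion $B\to G$ is $\A^1$-homotopic to the constant map $1$.
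\end{lem}

\begin{proof}
Call a morphism to $G$ \emph{null} if it is $\A^1$-homotopic to $1$. Pointwise products of null morphisms are null. By scaling, so is any morphism that factors through a morphism $\A^n\to G$ sending $0$ to $1$. Since $B=N\rtimes\G_m^r$, it is enough to show that every cocharacter $\lambda:\G_m\to G$ is null.

Let $\fg=\bigoplus_i\fg_i$ be the grading of the Lie algebra of $G$ defined by $\lambda$. Let $x=d\lambda(1)$, and let $\kappa$ be the Killing form. We use induction on the nonnegative integer
\[
n(\lambda):=\kappa(x,x)=\sum_i i^2\dim\fg_i .
\]

Suppose that $\lambda$ is nontrivial. Over $\bar k$ it lies in a maximal torus. As $G$ is simply connected, $\lambda$ is a sum of coroots $\alpha_1^\vee+\dots+\alpha_d^\vee$, and we take $d$ minimal. Then $\langle\alpha_1,\alpha_j^\vee\rangle\geq0$ for all $j$, since otherwise $\alpha_1^\vee+\alpha_j^\vee$ would be a coroot or zero. Thus $m:=\langle\alpha_1,\lambda\rangle\geq2$, and $\fg_m\neq0$.

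Choose $0\neq e\in\fg_m$ over $k$. It is nilpotent, so by the Jacobson--Morozov theorem it lies in an $\mathfrak{sl}_2$-triple $(e,h',f')$. The degree $0$ component $h$ of $h'$ satisfies $[h,e]=2e$ and $h\in[e,\fg]$. By Morozov's lemma, any such pair extends to an $\mathfrak{sl}_2$-triple $(e,h,f)$. (For both results see \cite[VIII, \S 11, no.~2]{Bourbaki}.) Let $\rho:SL_2\to G$ be the corresponding homomorphism, and put $\mu(s)=\rho(\operatorname{diag}(s,s^{-1}))$. The identity
\[
\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}=
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s^{-1}&1\end{pmatrix}
\begin{pmatrix}1&s-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\]
shows that $\mu$ is null.

Since $d\mu(1)=h\in\fg_0$, the cocharacters $\lambda$ and $\mu$ commute, so $\lambda\mu^{-1}$ is a cocharacter. From $h=[e,f]$ and the invariance of $\kappa$ we get $\kappa(x,h)=m\,\kappa(e,f)$ and $\kappa(h,h)=2\,\kappa(e,f)$. Also $n(\mu)>0$, because $[h,e]=2e$. Therefore
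\[
n(\lambda\mu^{-1})=\kappa(x-h,x-h)=n(\lambda)-(m-1)\,n(\mu)<n(\lambda).
\]
By induction $\lambda\mu^{-1}$ is null, and hence so is $\lambda$.
\end{proof}

\section{Proof of the main theorem}
\label{section-proof}

\begin{thm}
\label{theorem-comparison}
Let $G$ be a semisimple, simply connected group over a field $k$ of characteristic $0$. Points $p,q\in G(k)$ are $R$-equivalent if and only if they are $\A^1$-equivalent.
\end{thm}

\begin{proof}
\emph{The ``if'' part.} Take $B$, $\pi$ and $X$ as in Lemma \ref{lemma-lifting}. The points $\pi(p)$ and $\pi(q)$ are $\A^1$-equivalent in $X$. By Proposition \ref{prop-projective}, there are morphisms $f_1,\dots,f_n:\P^1_k\to X$ with
\[
\pi(p)=f_1(0),\qquad f_j(1)=f_{j+1}(0),\qquad f_n(1)=\pi(q).
\]
By Lemma \ref{lemma-lifting}(b), each $f_j$ lifts to a rational map $a_j:\P^1_k\dashrightarrow G$ defined at $0$ and $1$. Consecutive terms of the sequence
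\[
p,\ a_1(0),\ a_1(1),\ a_2(0),\ \dots,\ a_n(1),\ q
\]
are either joined by some $a_j$ or lie in one coset of $B(k)$. As $B$ is isomorphic to an open subset of an affine space, points in one coset are $R$-equivalent. Hence so are $p$ and $q$.

\smallskip
\noindent\emph{The ``only if'' part.} Write $p=g(0)$ and $q=g(1)$, where $g:V\to G$ is a morphism on an open subset $V\subset\A^1_k$ containing $0$ and $1$.

Let $z$ be one of the finitely many points of $\A^1_k\setminus V$. Let $L$ be its residue field, and let $z'$ be the canonical $L$-rational point of $\A^1_L$ above $z$. Apply Lemma \ref{lemma-lifting} to $G_L$, obtaining $B_z\subset G_L$ and $\pi_z:G_L\to X_z$. Since $X_z$ is projective, $\pi_z\circ g_L$ extends to $\P^1_L$. By part (b) of the lemma, this extension lifts to a morphism $a_z:W_z\to G_L$ on an open neighbourhood $W_z\subset\A^1_L$ of $z'$. Shrink $W_z$ so that $z'$ is its only point not lying over $V$. On $W_z\setminus\{z'\}$ we have $\pi_z\circ g_L=\pi_z\circ a_z$, so
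\[
g_L=a_z\cdot b_z\qquad\text{for a morphism } b_z:W_z\setminus\{z'\}\to B_z .
\]
By Lemma \ref{lemma-null}, applied over $L$, the restrictions of $g_L$ and $a_z$ to $W_z\setminus\{z'\}$ are $\A^1$-homotopic.

Put $W=\coprod_zW_z$, and let $a:W\to G$ be given by the $a_z$ followed by the projections to $G$. Then $\{V,W\}$ is an elementary Nisnevich cover of $\A^1_k$, and $g$ and $a$ are $\A^1$-homotopic on $V\times_{\A^1_k}W=\coprod_z(W_z\setminus\{z'\})$. By (F2) and (F3), the class of $g$ in $[V,G]$ extends to a class in $[\A^1_k,G]$. Its restrictions at $0$ and $1$ are the classes of $p$ and $q$, and these agree by (F2).
\end{proof}

The corollary is deduced as in \cite{BS}.

\begin{cor}
\label{cor-sing}
If the group $G$ in Theorem \ref{theorem-comparison} is nontrivial and anisotropic, then $Sing_*(G)$ is not $\A^1$-local.
\end{cor}

\begin{proof}
By assumption $G$ contains no $\G_m$. It contains no nontrivial unipotent subgroup either, since the Jacobson--Morozov theorem would then give a nontrivial homomorphism $SL_2\to G$. So $B=1$ in Lemma \ref{lemma-lifting}, and $G$ is open in a projective variety $X$ with $X(k)=G(k)$.

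A morphism $\A^1_k\to G$ extends to $\P^1_k\to X$, and the extension sends the rational point $\infty$ into $G$. It therefore maps $\P^1_k$ into the affine variety $G$, and is constant. The simplicial set $Sing_*(G)(k)$ has vertices $G(k)$ and edges $G(\A^1_k)$, so its set of components is $G(k)$.

The morphism $G\to Sing_*(G)$ is an $\A^1$-weak equivalence \cite[\S 2, Corollary 3.8]{MV}. If $Sing_*(G)$ were $\A^1$-local, the map $G(k)\to\pi_0^{\A^1}(G)(k)$ would thus be injective. But $G$ is unirational \cite[18.2]{Borel}, so there is a dominant morphism to $G$ from an open subset of an affine space. As $k$ is infinite and $\dim G>0$, two $k$-points of this open subset have distinct images. The line through the two points shows that their images are $R$-equivalent, hence $\A^1$-equivalent by Theorem \ref{theorem-comparison}. This contradicts injectivity.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
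By (F5) and (F1), the canonical map
\[
G(F)\to\pi_0^{\A^1}(G)(F)=\pi_0^{\A^1}(G_F)(F)
\]
is a surjective homomorphism. By Theorem \ref{theorem-comparison}, applied to $G_F$, its fibres are the $R$-equivalence classes. The last assertion is Corollary \ref{cor-sing}.
\end{proof}

\begin{rmk}
The ``if'' part of Theorem \ref{theorem-comparison} does not use Lemma \ref{lemma-null}. So $\A^1$-equivalent points are $R$-equivalent in every connected linear algebraic group in characteristic $0$. The converse fails in this generality, as $\G_m$ shows.
\end{rmk}

\end{document}
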